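# Lifting deformations of holomorphic maps by integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran's lifting theorem extends an infinitesimal deformation of a holomorphic map by one order, canonically, from any lifting of its Kodaira–Spencer class. We prove it by writing the extension down: its gluing functions are the antiderivatives of a cocycle representing the lifting. The verification is one application of the chain rule, and covers the source, the target and the map at once. The $T^1$-lifting criterion for maps follows, without obstruction theory.

---

Let $f:X\to Y$ be a holomorphic map of compact complex manifolds, and let $\operatorname{Def}(f)$ be the base of its versal deformation, in which $X$, $Y$ and $f$ all vary. Versality means that each deformation of $f$ is pulled back along a map to $\operatorname{Def}(f)$ whose first-order part is unique. The map $f$ is called *unobstructed* when the germ $\operatorname{Def}(f)$ is smooth.

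In [R, Theorem-Construction 1.1 and Criterion 1.3], Ran announced that a deformation of $f$ over $\mathbb C[t]/(t^j)$ extends canonically once a certain class has been lifted, and deduced a criterion for unobstructedness. The proof was deferred, as being analogous to his proof for manifolds [R2].

The usual route to such criteria is now Kawamata's abstract $T^1$-lifting theorem [K], refined by Fantechi and Manetti [FM] and by Schröer [S]. To apply it, one checks Schlessinger's conditions, supplies a functorial obstruction theory, and interprets $T^1$ by deformations over $\mathbb C[t,\epsilon]/(t^j,\epsilon^2)$. Its proof compares obstructions along $t\mapsto t+\epsilon$. A variant patches deformations over fibre products of Artin rings instead. In either form automorphisms need care; see the erratum to [K], and [S, §3].

For maps of manifolds all these steps can be omitted. A deformation is a solution $g$ of the equations $g_{cb}\circ g_{ba}=g_{ca}$, and a class in $T^1$ is represented by a solution $\theta$ of their linearization. If $\theta$ lifts $\partial g/\partial t$, then
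$$g|_{t=0}+\int_0^t\theta\,dt$$
solves the equations to the next order. The only base rings that occur are the $\mathbb C[t]/(t^j)$, and the only cohomological fact needed is that $H^1(P,\mathcal O)=0$ for a polydisc $P$. The formula also gives the canonical nature of the extension, which is part of Ran's theorem but not of the abstract smoothness criterion.

The statements below are Ran's, apart from the precise form given to the word "canonical". Differentiating gluing functions is due to Kodaira and Spencer [KS], and for maps to Horikawa [H]; see [DM, §4] for the analogous operation on Maurer–Cartan equations. The division by $j$ in our integral is the one Kawamata makes after expanding $(t+\epsilon)^j$. The exponential in the uniqueness argument is a standard way of trivializing families (compare [Ka]), and testing smoothness on arcs is also standard (compare [S, §1]). The contribution of this note is the direct proof by integration. I have not been able to compare it with the text of [R2].

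## 1. Generalities

Write $S_j=\operatorname{Spec}\mathbb C[t]/(t^j)$. A *deformation* of $f$ over $S_j$ is an $S_j$-map $f_j:X_j\to Y_j$ of smooth $S_j$-spaces whose reduction modulo $t$ is identified with $f$. Isomorphisms of deformations induce the identity on $X$ and $Y$. An *extension* of $f_j$ is a deformation over $S_{j+1}$ whose reduction modulo $t^j$ is identified with $f_j$. Compactness is not needed before Criterion 1.3.

We first write the definitions in coordinates.

**Deformations.** Cover $X_j$ and $Y_j$ by charts $U_a\cong P_a\times S_j$, where $P_a$ is a polydisc with coordinate column $z_a$. We consider only those pairs $(a,b)$ and triples $(a,b,c)$ of charts in which no chart of $Y_j$ precedes a chart of $X_j$. For each pair, let
$$z_b=g_{ba}(z_a,t)$$
be the coordinate expression of $\mathrm{id}_{X_j}$, $f_j$ or $\mathrm{id}_{Y_j}$, as the case may be. It is defined on $U_a\cap U_b$, or on $U_a\cap f^{-1}U_b$ for a mixed pair. It is a polynomial in $t$, taken modulo $t^j$, with coefficients holomorphic in $z_a$. Such expressions are composed by finite Taylor expansion in $t$, and wherever both sides are defined we have
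$$g_{cb}\circ g_{ba}=g_{ca}.\tag{1.1}$$

Any system $G=(G_{ba})$ which reduces to $g$ and satisfies (1.1) modulo $t^{j+1}$ defines an extension of $f_j$. Indeed, the unmixed triples say that the $P_a\times S_{j+1}$ glue to spaces $X_{j+1}$ and $Y_{j+1}$, and the mixed triples say that the remaining $G_{ba}$ glue to a map between them. Every extension arises in this way: the $z_a$ lift to it because $H^1(P_a,\mathcal O)=0$, and the lifts are coordinates because they are so modulo $t$.

**The group $T^1$.** Ran's group is $T^1_{f_j/S_j}=\operatorname{Ext}^1(\delta_1,\delta_0)$, where $\delta_0$ and $\delta_1$ are the pullback maps on functions and on relative differentials. Its elements are the isomorphism classes of triples $(E_X,E_Y,\gamma)$ consisting of module extensions
$$0\to\mathcal O_{X_j}\to E_X\to\Omega_{X_j/S_j}\to0,\qquad 0\to\mathcal O_{Y_j}\to E_Y\to\Omega_{Y_j/S_j}\to0$$
and a map $\gamma:f_j^*E_Y\to E_X$ inducing $\delta_0$ and $\delta_1$ (see [R1], or [LT, §2.1]).

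On each chart, lift $dz_a$ to a column $e_a$ of sections of $E_X$ or $E_Y$, again using $H^1(P_a,\mathcal O)=0$. Put $J_{ba}=\partial g_{ba}/\partial z_a$. Then
$$e_b=J_{ba}e_a+\theta_{ba}$$
for a column of functions $\theta_{ba}$, where for a mixed pair $e_b$ stands for $\gamma(f_j^*e_b)$. Comparing three charts gives
$$\theta_{ca}=\theta_{cb}+J_{cb}\theta_{ba}.\tag{1.2}$$
Here and below, functions of $z_b$ over $S_j$ are regarded as functions of $z_a$ through $g_{ba}$.

Call a solution of (1.2) a *cocycle*. Each cocycle defines a triple, by gluing the free modules with bases $(1,e_a)$. The only choice made above was that of the $e_a$, and replacing them by $e_a+\xi_a$ adds to $\theta$ the *coboundary*
$$(\delta\xi)_{ba}=\xi_b-J_{ba}\xi_a.$$
Thus $T^1_{f_j/S_j}$ is the group of cocycles modulo coboundaries, and restriction to $S_{j-1}$ is reduction modulo $t^{j-1}$.

A dot will denote $\partial/\partial t$. It takes expressions modulo $t^{k+1}$ to expressions modulo $t^k$, and kills only those independent of $t$.

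**Theorem-Construction 1.1 (Ran).** *Let $f_j:X_j\to Y_j$ be a deformation of $f$ over $S_j$, with $j\ge2$, and let $f_{j-1}$ be its restriction to $S_{j-1}$.*

(i) *The deformation $f_j$ determines a canonical class $\alpha_{j-1}=\kappa(f_j)\in T^1_{f_{j-1}/S_{j-1}}$.*

(ii) *Each $\alpha_j\in T^1_{f_j/S_j}$ restricting to $\alpha_{j-1}$ canonically determines an extension $f_{j+1}:X_{j+1}\to Y_{j+1}$ of $f_j$. More precisely, there is an extension with $\kappa(f_{j+1})=\alpha_j$, and it is unique up to isomorphism of deformations of $f$.*

*Proof.* (i) The sheaves of absolute differentials $\Omega_{X_j}|_{X_{j-1}}$ and $\Omega_{Y_j}|_{Y_{j-1}}$ have local bases $(dt,dz_a)$. With the inclusions $1\mapsto dt$ and the pullback of forms by $f_j$, they form a triple over $S_{j-1}$. Let $\kappa(f_j)$ be its class; this is the Kodaira–Spencer class. Since $dz_b=J_{ba}\,dz_a+\dot g_{ba}\,dt$, it is represented by the cocycle $\dot g$.

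(ii) *Existence.* Let $\theta$ represent $\alpha_j$. Modulo $t^{j-1}$ it differs from $\dot g$ by a coboundary $\delta\xi$. Lifting the polynomials $\xi_a$ to $S_j$ and subtracting their coboundary, we may assume $\theta\equiv\dot g \pmod{t^{j-1}}$. Define
$$G_{ba}(z_a,t)=g_{ba}(z_a,0)+\int_0^t\theta_{ba}(z_a,s)\,ds\pmod{t^{j+1}}.\tag{1.3}$$
Then $G\equiv g\pmod{t^j}$ and $\dot G=\theta$. By the chain rule and (1.2),
$$\frac{\partial}{\partial t}\bigl(G_{cb}\circ G_{ba}-G_{ca}\bigr)=\theta_{cb}+J_{cb}\theta_{ba}-\theta_{ca}=0\pmod{t^j}.$$
The expression in parentheses vanishes at $t=0$, so it vanishes modulo $t^{j+1}$. Hence $G$ defines an extension $f_{j+1}$, and $\kappa(f_{j+1})=[\dot G]=\alpha_j$.

*Uniqueness.* Let $H$ define another extension with class $\alpha_j$, so that $\dot H-\dot G=\delta\xi$ for some $\xi$. Since $H-G$ is a multiple of $t^j$, we have, modulo $t^{j+1}$,
$$H_{ba}-G_{ba}=\frac tj\,(\dot H_{ba}-\dot G_{ba})=\frac tj\,(\xi_b-J_{ba}\xi_a).$$
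Let $\eta_a$ be the nilpotent derivation $(t/j)\,\xi_a\cdot\partial/\partial z_a$ on $P_a\times S_{j+1}$. By Taylor's formula, the last equation says that the pullback operators on functions satisfy
$$H_{ba}^*-G_{ba}^*=D(G_{ba}^*),\qquad\text{where } D(L)=L\eta_b-\eta_aL.$$
The left side is divisible by $t^j$ and $D$ is divisible by $t$, so $D^2(G^*_{ba})=0$. Therefore
$$H_{ba}^*=e^D(G_{ba}^*)=e^{-\eta_a}\,G_{ba}^*\,e^{\eta_b}.$$
So the automorphisms $e^{\eta_a}$, which are the identity modulo $t$, glue to an isomorphism between the two deformations. ∎

**Definition 1.2.** The map $f$ has the *$T^1$-lifting property* if the restriction $T^1_{f_j/S_j}\to T^1_{f_{j-1}/S_{j-1}}$ is onto for every $j\ge2$ and every deformation $f_j$.

This holds in particular when $T^1_f$ is *deformation-invariant*, that is, when the modules $T^1_{f_j/S_j}$ are free and compatible with base change.

**Criterion 1.3 (Ran).** *A map of compact complex manifolds with the $T^1$-lifting property is unobstructed.*

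*Proof.* Embed $\operatorname{Def}(f)$ in its Zariski tangent space $\mathbb C^N$, with ideal $I$. Suppose that $I$ contains some $h\ne0$. Let $h_d$, of degree $d\ge 2$, be the lowest homogeneous part of $h$, and choose $v\in\mathbb C^N$ with $h_d(v)\neq0$.

The vector $v$ gives a deformation over $S_2$, which extends to $S_{d+1}$ by repeated use of Theorem 1.1. By versality, the extension is induced by a map $x:S_{d+1}\to\operatorname{Def}(f)$ with $x(t)\equiv tv\pmod{t^2}$. Then
$$0=h(x(t))=h_d(v)\,t^d\pmod{t^{d+1}},$$
a contradiction. Hence $I=0$. ∎

**Remark 1.4.** The isomorphism in Theorem 1.1(ii) need not induce the identity on $f_j$, and no construction from the class $\alpha_j$ alone can be canonical in that finer sense.

For example, let $X$ be two points and $Y$ a disc with coordinate $y$, and let $f_2$ send the points to $0$ and $t$. A cocycle is a pair of elements of $\mathbb C[t]/(t^2)$, and it is a coboundary exactly when the two agree modulo $t$. So $T^1_{f_2/S_2}\to T^1_{f/S_1}$ is bijective, and $\alpha_1$ has just one lifting $\alpha_2$. An extension sends the points to $c_1t^2$ and $t+c_2t^2$, and isomorphisms inducing the identity on $f_2$ preserve $c_2-c_1$. But the automorphism $y\mapsto(1+t)y$ of $f_2$, which must fix $\alpha_2$, increases $c_2-c_1$ by $1$.

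The finer statement does hold if one is given a triple representing $\alpha_j$ together with an isomorphism from its restriction to the triple in (i). One then applies (1.3) using lifts $e_a$ that restrict to the absolute differentials $dz_a$. Two such choices differ by $\xi_a$ divisible by $t^{j-1}$, so that $e^{\eta_a}\equiv1\pmod{t^j}$. Two atlases are compared by passing to their union.

## 2. Applications

Taking $Y$ to be a point gives the $T^1$-lifting criterion for a single manifold. Formula (1.3) also proves the variants mentioned in [R, Remark 1.4].

Consider first deformations with fixed target, $f_j:X_j\to Y\times S_j$, with isomorphisms required to be the identity on $Y\times S_j$. The appropriate $T^1$ consists of the triples in which $E_Y$ carries a given splitting. Use product charts on $Y\times S_j$, and take the lifts $e_b$ on them from the splitting. The cocycles are then those with $\theta_{cb}=0$ for all charts $b,c$ of $Y$, and the coboundaries are the $\delta\xi$ with $\xi_b=0$ for all charts $b$ of $Y$.

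**Theorem 2.1.** *Theorem 1.1 and Criterion 1.3 hold for deformations with fixed target.*

*Proof.* The gluing functions of $Y\times S_j$ do not involve $t$, so $\dot g$ is a cocycle of the required kind. Where $\theta_{cb}=0$, formula (1.3) leaves the gluing function independent of $t$. Where $\xi_b=0$, the automorphism $e^{\eta_b}$ is the identity. The proofs therefore apply unchanged. ∎

**Theorem 2.2.** *Let $X\subset Y$ be a compact submanifold. For an embedded deformation $X_j\subset Y\times S_j$, let $N_j$ be its normal bundle. If $H^0(N_j)\to H^0(N_{j-1})$ is onto for all $j\ge 2$ and all $X_j$, then the Douady space of $Y$ is smooth at $[X]$.*

*Proof.* The germ of the Douady space at $[X]$ is universal for deformations of the inclusion $f$ with fixed target. By Theorem 2.1, it suffices to identify the corresponding $T^1$ with $H^0(N_j)$, compatibly with restriction.

Let $a$ be a chart of $X_j$. For charts $b,c$ of $Y$, equation (1.2) says that the $\theta_{ba}$ form a section $s_a$ of $f_j^*T_Y$ over $U_a$. For a chart $b$ of $X_j$ and charts $c$ of $Y$, it says that
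$$s_a-s_b=df_j(\theta_{ba}\cdot\partial/\partial z_b).$$
Since $df_j$ is injective, this determines $\theta_{ba}$ and implies (1.2) for three charts of $X_j$. A cocycle is thus a section of $N_j$ together with lifts $s_a$ to $f_j^*T_Y$. Such lifts exist because the $U_a$ are Stein, and changing them amounts exactly to adding a coboundary. ∎
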